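# When do random walks collide infinitely often?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for any number of independent copies of a recurrent Markov chain to collide infinitely often. Count collisions only once between successive visits of a walker to a fixed vertex. This count is almost surely infinite if and only if its expectation is infinite.

For two simple random walks, we deduce a resistance test that contains the criteria of Barlow–Peres–Sousi and of Chen–Chen. We show that the infinite collision property is invariant under finite modifications of the graph, but not under quasi-isometries, even among trees of maximum degree 3. We also answer a question of Krishnapur and Peres in the negative. Finally, we find the exact series tests for double and triple collisions on all combs with a symmetric monotone profile, and on all combs with i.i.d. teeth.

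## 1. Introduction

Graphs are infinite, connected and locally finite, and time is discrete. A *collision* of $k$ independent walkers is a time at which all of them occupy the same vertex. A graph has the *infinite collision property* (ICP) if two simple random walks started at the same vertex collide infinitely often almost surely. It has the *finite collision property* (FCP) if they collide finitely often almost surely.

On a recurrent graph of bounded degree, the expected number of collisions of two walks is infinite. Krishnapur and Peres [KP] discovered that such a graph can nevertheless have the FCP. This raised the problem of deciding which recurrent graphs have the ICP.

### Previous results

Barlow, Peres and Sousi [BPS] proved that every recurrent graph has either the ICP or the FCP. They proved the ICP when the killed Green functions satisfy $\max_x g_D(x,x)\le Cg_D(o,o)$ along an exhaustion by sets $D$, and noted that they had no simple general criterion for the FCP. Hutchcroft and Peres [HP] proved the ICP for recurrent reversible random graphs.

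The Martin capacity theorem of [BPP], applied to the diagonal, gives an exact variational condition. It requires an optimisation over measures, and the Green function of the pair of walks between all pairs of diagonal points. Astoquillca [A] used it to show that discrete and continuous time give the same answer on graphs of bounded degree.

The main test case is the comb $\mathrm{Comb}(f)$, obtained by attaching a path of length $f(x)\in\{0,1,\dots\}$ to each $x\in\mathbb Z$. Following [CWZ, BPS], the best known results are these.

* Chen and Chen [CC], whose teeth extend on both sides of the axis, proved the ICP when $\sum_n 1/\breve f(n)=\infty$, where $\breve f(n)=1\vee\max_{|x|\le n}f(x)$. They proved the FCP for $f(x)=|x|\log^\beta|x|$ with $\beta>2$. They also proved that three walks collide infinitely often when the teeth are i.i.d. with finite mean.
* Croydon and De Ambroggio [CD] showed that for $f(x)=\log^\alpha|x|$, three walks collide infinitely often exactly when $\alpha\le1$. They observed that four walks never do so on a graph of bounded degree.
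* De Ambroggio, Ng, Nitzschner and Scali [DNNS] proved the ICP for $|x|\log^\beta|x|$ with $\beta\le2$. For i.i.d. teeth with $\mathbb P(f(0)>n)\sim Cn^{-\gamma}$, they proved the ICP for $\gamma>1/3$ and the FCP for $\gamma<1/3$ (for the latter see also [Ko]). They showed that there are finitely many triple collisions for $\gamma\le1$.

### New results

Let $P$ be an irreducible recurrent Markov kernel on a countable set $V$. Run $k\ge2$ independent copies of the chain, and fix a finite nonempty set $S\subset V$.

Call a collision at time $t$ **closing** if some walker is in $S$ at some time in $[t,t')$, where $t'\le\infty$ is the next collision. Let $e_S(v)$ be the probability that the collision at time $0$ is closing, when all walkers start at $v$. Thus $e_S$ is an escape probability, and it depends only on the motion up to the first visit to $S$.

**Theorem 1.** *Start all $k$ walkers at any $o\in V$, and put*
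$$\Sigma=\sum_{t\ge0}\sum_{v\in V}P^t(o,v)^k\,e_S(v).$$
*If $\Sigma=\infty$, there are almost surely infinitely many collisions. If $\Sigma<\infty$, there are almost surely finitely many.*

Here $\Sigma$ is the expected number of closing collisions. So closing collisions satisfy a converse to the Borel–Cantelli lemma, with no hypothesis on correlations. Neither reversibility nor bounded degree is needed.

The remaining results concern simple random walk. Write $R$ for effective resistance.

**Theorem 2.** *In a recurrent graph let $B_r=\{v:R(o,v)\le r\}$. If*
$$\sum_{r\ge1}\frac{R(o,B_r^c)}{r^2}=\infty,$$
*then the graph has the ICP.*

This contains the criteria of [BPS] and [CC], as we check in Section 2.

**Theorem 3.** *Suppose two recurrent graphs become isomorphic after finitely many vertices are deleted from each. Then both have the ICP or both have the FCP.*

**Theorem 4.**

(a) *There are a recurrent tree of maximum degree 3 with the ICP, and an integer $s$, such that subdividing each edge of one ray into $s$ edges produces a tree with the FCP. In particular, the ICP is not a quasi-isometry invariant.*

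(b) *There is an infinite recurrent rooted tree $H$ of maximum degree 3 such that attaching a copy of $H$ to every vertex of $\mathbb Z$ produces a graph with the ICP.*

By (a), knowing volumes and effective resistances up to constant factors cannot decide the ICP in general. Part (b) gives a negative answer to the first question in [KP, §4], which asks whether attaching copies of an infinite recurrent graph to all vertices of another always gives the FCP.

**Theorem 5.**

(a) *Let $f$ be even, and nondecreasing on $\{0,1,\dots\}$. Two walks, respectively three walks, on $\mathrm{Comb}(f)$ collide infinitely often if and only if*
$$\sum_{n\ge1}\frac{\log(2+f(n))}{1+f(n)}=\infty,\qquad\text{respectively}\qquad\sum_{n\ge1}\frac1{n\,(1+f(n))\log(2+f(n))}=\infty .$$

(b) *Let the $f(x)$ be i.i.d. with an arbitrary law, and put $M_n=\min(1+f(0),n)$. For almost every $f$, two walks, respectively three walks, collide infinitely often if and only if*
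$$\sum_{n\ge1}\frac{\mathbb E\log(1+M_n)}{(\mathbb E M_n)^{3/2}}=\infty,\qquad\text{respectively}\qquad\sum_{n\ge1}\frac{\mathbb E[M_n/\log(1+M_n)]}{n\,(\mathbb E M_n)^{2}}=\infty .$$

Here are three consequences of (b).

* The critical case $\gamma=1/3$, not covered by [DNNS], has the ICP.
* If $\mathbb P(f(0)>n)\asymp 1/(n\log^\alpha n)$ with $\alpha>0$, three walks collide infinitely often exactly when $\alpha\ge1/2$. So the finite mean condition of [CC] is not necessary.
* Lengthening the teeth of a comb can turn the FCP into the ICP (Section 5.6).

### Notation and standard facts

Constants $c,C>0$ may change from line to line, and $\tau$ denotes a hitting time. For simple random walk put $p_t(x,y)=P^t(x,y)/\deg y$. Let $p_t^D$ be the kernel killed on leaving $D\subsetneq V$, and let $g_D=\sum_tp^D_t$.

We use the following standard facts [LP, BPS]. The kernel $p_t$ is symmetric, and $p_t(x,x)=\int_{[-1,1]}\lambda^t\,\nu_x(d\lambda)$ for a measure $\nu_x$ of mass at most 1. The sequence $p_{2t}(x,x)$ is nonincreasing, and
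$$p_{s+t}(x,y)^2\le p_{2s}(x,x)\,p_{2t}(y,y).\tag{1}$$
The same statements hold for $p^D$. On a recurrent graph, $g_D(x,y)\le g_D(x,x)=R(x,D^c)$ and
$$\tfrac12g_D(x,x)\le\sum_{t,v}p^D_t(x,v)^2\deg v\le g_D(x,x).\tag{2}$$
Give a collision at $v$ the *mass* $1/\deg v$. The middle term of (2) is then the expected mass of the collisions of two walks from $x$, before either leaves $D$.

## 2. The criterion

### Proof of Theorem 1

Let $Z$ be the number of collisions and $\mathcal N$ the number of closing collisions. By the Markov property, $E\mathcal N=\Sigma$. The last collision at or before any visit to $S$ is closing, and $S$ is visited infinitely often. So $Z=\infty$ implies $\mathcal N=\infty$ almost surely. This proves the second assertion.

For the first, assume that $Z<\infty$ with positive probability. We must show that $E\mathcal N<\infty$.

*Step 1: the zero–one law* (cf. [BPS]). For $\mathbf x\in V^k$ let $\phi(\mathbf x)=P_{\mathbf x}(Z<\infty)$. This is a bounded harmonic function of the product chain. Orey's theorem [O] states that $\|P^t(x,\cdot)-P^t(y,\cdot)\|_{TV}\to0$ when $x$ and $y$ lie in the same cyclic class. Hence $\phi(\mathbf x)$ depends only on the cyclic classes of the $x_i$.

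By harmonicity, $\phi$ takes a single value on all tuples whose coordinates share a class. By Lévy's zero–one law this value is 0 or 1, so by assumption it is 1. From any other tuple there are no collisions. Thus $\phi\equiv1$.

*Step 2: a uniform bound.* Let $\pi_T(\mathbf x)$ be the probability, starting from $\mathbf x$, of a collision at some time $\ge T$. Let $q(v)$ be the probability, starting from $(v,\dots,v)$, of no collision after time 0. Decompose according to the last collision, as in [HP], and apply Hölder's inequality:
$$\pi_T(\mathbf x)=\sum_{t\ge T}\sum_vq(v)\prod_{i=1}^kP^t(x_i,v)\le\prod_{i=1}^k\pi_T(x_i,\dots,x_i)^{1/k}.$$
Choose $T\ge1$ such that $\pi_T(a,\dots,a)\le2^{-k}$ for all $a\in S$. Each factor on the right is at most 1, so
$$\pi_T(\mathbf x)\le\tfrac12\quad\text{whenever some }x_i\in S,\tag{3}$$
wherever the other walkers are.

*Step 3: counting.* Put $\sigma_0=0$. Let $\rho_j$ be the first time $\ge\sigma_j$ at which some walker is in $S$, and let $\sigma_{j+1}$ be the first collision at or after time $\rho_j+T$. By (3) and the strong Markov property, $P(\sigma_j<\infty)\le2^{-j}$.

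Among the collisions in $[\sigma_j,\rho_j)$, only the last can be closing. There are at most $T$ collisions in $[\rho_j,\sigma_{j+1})$. Hence $E\mathcal N\le2(T+1)$. ∎

Step 1 also shows that the answer does not depend on $o$. Except in Section 3, we take $S=\{o\}$ from now on.

### Proof of Theorem 2

By recurrence each $B_r$ is finite. Suppose the FCP holds. Cut the sequence of collisions after each closing collision, and call the pieces *encounters*. Let $a(v)$ be the expected number of encounters that begin at $v$. By Theorem 1, $\sum_va(v)<\infty$.

Each encounter begins at a stopping time. It consists of the collisions from then until just before either walker visits $o$, together with at most one collision at $o$. By (2), an encounter beginning at $v$ has expected mass at most $R(o,v)+1$.

Every collision that occurs before either walker leaves $B_r$ belongs to an encounter that began in $B_r$. By (2) again,
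$$\tfrac12R(o,B_r^c)\le\sum_{v\in B_r}a(v)\,(1+R(o,v)).$$
Dividing by $r^2$ and summing gives $\sum_rR(o,B_r^c)/r^2\le C\sum_va(v)<\infty$. ∎

**Comparison with earlier criteria.** On a comb, $R(o,B_r^c)\ge n/2$ whenever $n+\breve f(n)\le r$. So the series in Theorem 2 is at least $c\sum_n1/(n+\breve f(n))$. By Cauchy condensation, this diverges under the hypothesis of [CC].

Next suppose, as in [BPS], that $g_D(x,x)\le C\rho$ for all $x\in D$, where $\rho=g_D(o,o)$. Let $U=\{x:g_D(o,x)>\rho/2\}$. The test function $(2g_D(o,\cdot)/\rho-1)_+$ gives $R(o,U^c)\ge\rho/4$. For $x\in U\setminus\{o\}$,
$$\frac1{2C}\le P_o(\tau_x<\tau_{D^c})\le\frac{\rho}{R(o,x)}.$$
Thus $U\subset B_{2C\rho}$, and $R(o,B_{2C\rho}^c)\ge\rho/4$. If this holds for arbitrarily large $\rho$, the series diverges.

## 3. Finite modifications: proof of Theorem 3

Identify the common parts of the two graphs $G$ and $G'$. Let $F$ be the finite set of common vertices that are adjacent, in either graph, to a deleted vertex. Let $U$ be the set of all other common vertices, and put $S=V\setminus U$ and $S'=V'\setminus U$. We may assume $F\ne\emptyset$, and we fix $o\in F$.

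Walks started in $U$ have the same law in both graphs, up to and including their exit from $U$. Hence $e_S=e'_{S'}$ on $U$. We shall prove that
$$\sum_tp'_t(o,v)^2\le C\sum_{a\in S}\sum_tp_t(a,v)^2\qquad(v\in U),\tag{4}$$
with $C$ independent of $v$.

This suffices. Suppose $G$ has the FCP. Applying Theorem 1 from each $a\in S$ and using (4), we see that the terms with $v\in U$ in the series $\Sigma'$ for $G'$ have finite sum.

All diagonal states of the pair chain communicate, so $\sum_tp_t(x,y)^2$ is finite either for all $x,y$ or for none. It is finite in $G$, since $\Sigma<\infty$ and $e_S(o)=1$. By (4) it is finite in $G'$. So the finitely many $v\in S'$ also contribute a finite amount to $\Sigma'$, and $G'$ has the FCP. The converse follows by symmetry.

To prove (4), put $\mathsf G_z=\sum_tz^tp_t$. Let $z=re^{i\theta}$ with $0<r<1$ and $|\theta|\le\pi/2$, and set $\varepsilon=|1-z|$ and $y=1/(1+\varepsilon)$. We have
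$$1+\varepsilon-\lambda\le4|1-z\lambda|\quad(-1\le\lambda\le1),\qquad|1-z^n|\le\min(2,n\varepsilon)\le3(1-y^n).$$
For $\lambda<0$, the first inequality follows from $|1-z\lambda|\ge1$. For $\lambda\ge0$, it follows from $1-\lambda\le|1-z\lambda|$ and $\varepsilon\le|1-z\lambda|+1-\lambda$.

The spectral representation therefore gives
$$|\mathsf G_z(o,o)|\le4\min\{\mathsf G_y(o,o),\,1/\varepsilon\}.\tag{5}$$
Since $\mathsf G_z(a,o)=\mathsf G_z(o,o)E_az^{\tau_o}$, it follows that
$$|\mathsf G_z(o,o)-\mathsf G_z(a,o)|\le12\big(\mathsf G_y(o,o)-\mathsf G_y(a,o)\big)\le12R(o,a).\tag{6}$$
The last step is the strong Markov property at $\tau_a$. Both (5) and (6) also hold in $G'$.

Let $\mathcal L_zu(x)=\deg(x)u(x)-z\sum_{x'\sim x}u(x')$. Fix $v\in U$, and put $u=\mathsf G_z(\cdot,v)$ and $M=\max_S|u|$. Then $\mathcal L_zu=\mathbf 1_v$.

Define $\tilde u$ on $V'$ to be $u$ on $U\cup F$ and 0 elsewhere. Then $\mathcal L'_z\tilde u=\mathbf 1_v+\eta$, where $\eta$ is supported on $S'$ and $|\eta|\le CM$. Sum each of these two equations over all vertices and subtract. The sums converge absolutely, and we get
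$$\Big|\sum_a\eta(a)\Big|=|1-z|\,\Big|\sum_{a\in S'}\deg'(a)\tilde u(a)-\sum_{a\in S}\deg(a)u(a)\Big|\le C\varepsilon M.$$
Inverting $\mathcal L'_z$ gives
$$\mathsf G'_z(o,v)=u(o)-\mathsf G'_z(o,o)\sum_a\eta(a)-\sum_a\eta(a)\big(\mathsf G'_z(o,a)-\mathsf G'_z(o,o)\big).$$
By (5) and (6), $|\mathsf G'_z(o,v)|\le C\max_{a\in S}|\mathsf G_z(a,v)|$, uniformly in $v$ and $z$.

We finish with Wiener's positivity argument. The function $\psi(\theta)=(\pi/2-|\theta|)_+$ has nonnegative Fourier coefficients, and $p'_t\ge0$. Therefore
$$\sum_tr^{2t}p'_t(o,v)^2\le C\int\psi(\theta)\,|\mathsf G'_{re^{i\theta}}(o,v)|^2d\theta\le C\sum_{a\in S}\int_{-\pi}^{\pi}|\mathsf G_{re^{i\theta}}(a,v)|^2d\theta.$$
Apply Parseval's identity and let $r\uparrow1$ to obtain (4). ∎

## 4. Counterexamples: proof of Theorem 4

**Lemma 6.** *In a recurrent graph of maximum degree 3, let $D$ be finite, $o\in D$ and $\emptyset\neq Q\subset D$. Put $\gamma=\min_{u\in Q}g_D(o,u)$ and $\Gamma=\max_{u\in Q\cup\{o\}}g_D(u,u)$. Two walks from $o$ collide in $Q$, before either leaves $D$, with probability at least*
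$$\frac1{24}\Big(\frac\gamma\Gamma\Big)^3\frac{|Q|}{|D|}.$$

*Proof.* Assume $\gamma>0$, and let $a_t=\sum_{u\in Q}p^D_t(o,u)$. Then $\sum_ta_t\ge\gamma|Q|$, and
$$\sum_t(t+1)a_t=\sum_{u\in Q}\sum_{v\in D}g_D(o,v)g_D(v,u)\deg v\le3\Gamma^2|D||Q|.$$
So the terms $a_t$ with $t+1\le6\Gamma^2|D|/\gamma$ sum to at least $\gamma|Q|/2$. By Cauchy–Schwarz,
$$\sum_t\sum_{u\in Q}p^D_t(o,u)^2\ge\frac{\gamma^3|Q|}{24\,\Gamma^2|D|}.$$
The left side is at most the expected mass of the collisions in $Q$ before either walk leaves $D$. By (2) and the strong Markov property, that is at most $\Gamma$ times the required probability. ∎

Let $\mathrm{Bin}(d,\ell)$ be the following tree. Take the full binary tree with $2^d$ leaves, join its root to a new vertex called the *foot*, and replace every edge by a path of length $\ell$. It has $\ell(2^{d+1}-1)$ vertices besides the foot. The resistance from the foot to the set of $2^d$ leaves is less than $2\ell$. We always attach this tree by its foot.

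### 4.1 The trees for part (a)

Put $\ell_n=2^n$ and $d_n=\lceil\epsilon\log(n+1)\rceil$, where $\epsilon>0$ is chosen below. For an integer $s\ge1$, build $\mathcal T_s$ from the ray $\{0,1,\dots\}$ as follows. Put $o=y_0=0$, and for $n\ge1$ let
$$x_{n,i}=y_{n-1}+is\ell_n\quad(1\le i\le d_n),\qquad y_n=y_{n-1}+(d_n+1)s\ell_n.$$

* At each $x_{n,i}$ attach a copy of $\mathrm{Bin}(\ell_n,\ell_n)$, called an *$n$-trap*.
* At $y_n$ attach the *target* $Q_n=\mathrm{Bin}(\ell_{n-1}+n,1)$.

Note that $y_n\le4sd_n\ell_n$. The tree $\mathcal T_s$ is recurrent and has maximum degree 3. It is obtained from $\mathcal T_1$ by subdividing each edge of the ray into $s$ edges.

The idea is that walkers meet easily in a target if they get past the preceding traps without falling in. The chance of doing so is a power of $n$, with an exponent that depends on $s$. The sensitivity of hitting probabilities to bounded changes of resistance is also what drives T. Lyons's example for the Liouville property [Ly].

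### 4.2 $\mathcal T_1$ has the ICP

Constants in this subsection do not depend on $\epsilon$. Let $D_n$ be the component of $o$ after deleting the ray vertex $y_n+\ell_n$ and the first branch point of every $n$-trap. We apply Lemma 6 to $Q_n\subset D_n$.

Since $|Q_n|\asymp\ell_n2^{\ell_{n-1}}$, counting vertices gives $|D_n|\le Cd_n|Q_n|$. Bounding resistance by the distance to $y_n+\ell_n$ gives $\Gamma\le Cd_n\ell_n$.

Consider a walk started in $Q_n$. It reaches $y_n$ before leaving $D_n$. By the series and parallel laws, it then makes the following moves without leaving $D_n$:

* from $y_n$ to $x_{n,d_n}$, with probability $1/2$;
* from $x_{n,i}$ to $x_{n,i-1}$, with probability at least $1/3$ for each $i\ge2$;
* from $x_{n,1}$ to $o$, with probability at least $\ell_n/(3x_{n,1})\ge1/(12d_n)$.

Thus $P_u(\tau_o<\tau_{D_n^c})\ge C^{-d_n}$ for $u\in Q_n$. Since $g_{D_n}(o,o)\ge\ell_n$, we get $\gamma\ge C^{-d_n}\ell_n$.

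Let $E_n$ be the event that there is a collision in $Q_n$ followed by a visit of the first walker to $o$, both before that walker leaves $D_n$. Lemma 6 and the strong Markov property give $P(E_n)\ge C_1^{-d_n}$, for an absolute constant $C_1>1$.

On $E_n$, the time interval from this collision to this visit contains a closing collision. These intervals are disjoint for different $n$, because $Q_m\cap D_n=\emptyset$ for $m>n$. Now take $\epsilon=1/\log C_1$. Then
$$\Sigma\ge\sum_nP(E_n)\ge\sum_n\frac1{C_1(n+1)}=\infty,$$
and Theorem 1 gives the ICP.

### 4.3 $\mathcal T_s$ has the FCP for large $s$

Fix $s$ with $\epsilon\log(s/2)\ge2$. Constants may now depend on $s$ and $\epsilon$. Put $T_n=2^{3\ell_n/4}$, and let $n\ge3$.

From $x_{n,i}$, the walk reaches $x_{n,i}+s\ell_n$ before the leaves of the trap at $x_{n,i}$ with probability at most $2/s$. So it reaches $y_n$ without visiting a leaf of an $n$-trap with probability at most $(2/s)^{d_n}\le n^{-2}$.

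If $b$ is a leaf of an $n$-trap with foot $x$, then reversibility and the symmetry among leaves give $P^t(b,x)=3P^t(x,b)\le3\cdot2^{-\ell_n}$. Hence
$$P_o(\tau_{y_n}\le T_n)\le n^{-2}+3T_n2^{-\ell_n},$$
which is summable.

Let $U_n$ be the component of $o$ after deleting $y_n$. Almost surely, for all large $n$, both walkers stay in $U_n$ up to time $T_n$. It therefore suffices to prove that the probability of a collision at a time $\ge T_{n-1}$, before either walker leaves $U_n$, is summable in $n$.

For $v\in U_n$ we have $g_{U_n}(v,v)=\mathrm{dist}(v,y_n)\le C4^n$. Call $v$ *deep* if its distance from the ray is at least $\ell_{n-1}^2/2$.

*Deep vertices.* By (2), the expected mass of collisions before leaving $U_n$ is at most $y_n$ when starting from $o$. It is at least $\ell_{n-1}^2/4$ when starting from a deep vertex. So the probability of a deep collision before leaving $U_n$ is at most $4y_n/\ell_{n-1}^2\le Cd_n2^{-n}$.

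*Other vertices.* Each $(n-1)$-trap and each $n$-trap has at most $C\ell_n2^{\ell_{n-1}/2}$ vertices that are not deep. The rest of $U_n$ has at most $Cd_n\ell_n2^{\ell_{n-2}}$ vertices, and $\ell_{n-2}=\ell_{n-1}/2$. By (1) and monotonicity, $p^{U_n}_t(o,v)\le C4^n/t$. So the expected number of collisions at these vertices, at times $\ge T_{n-1}$ and before leaving $U_n$, is at most
$$Cd_n\ell_n2^{\ell_{n-1}/2}\,\frac{16^n}{T_{n-1}}=Cd_n\,32^n\,2^{-\ell_{n-1}/4}.$$

Both bounds are summable, which proves (a). ∎

### 4.4 Proof of part (b)

Let $H$ be a ray rooted at 0, with $\mathrm{Bin}(N_j,1)$ attached at the vertex $N_j=2^{3^j}$ for each $j\ge1$. Attach a copy of $H$ to each $x\in\mathbb Z$, and let $o=0\in\mathbb Z$.

Fix $N=N_j$. Let $D$ be the component of $o$ after deleting $\pm2N\in\mathbb Z$ and the vertex $N^2$ of every copy of the ray. Let $Q$ be the union of the $j$th binary trees over the sites $|x|\le N$. Then $|D|\le C|Q|$ and $\Gamma\le5N$.

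On $\mathbb Z\cap(-2N,2N)$, the function $g=g_D(o,\cdot)$ solves
$$(2+N^{-2})g(x)-g(x-1)-g(x+1)=\mathbf 1_{x=0},\qquad g(\pm2N)=0.$$
Define $\theta\asymp1/N$ by $2\cosh\theta=2+N^{-2}$. Then
$$g(x)=\frac{\sinh(\theta(2N-|x|))}{2\sinh\theta\,\cosh(2N\theta)}\ge cN\qquad(|x|\le N).$$
On the $j$th binary tree over $x$, the value of $g$ is $(1-1/N)g(x)$. So $\gamma\ge cN$.

By Lemma 6, there is a collision in $Q$ with probability at least $c$, uniformly in $j$. The sets $Q$ are disjoint for different $j$. So there are infinitely many collisions with positive probability, and hence almost surely. ∎

## 5. Combs: proof of Theorem 5

The vertices are the pairs $(x,h)$ with $0\le h\le f(x)$. We write $x$ for $(x,0)$ and take $o=0$. Fix $k\in\{2,3\}$.

Following the idea of [KP, BPS], we discount a collision by the number of collisions that typically come with it in the same tooth. Put
$$w(h)=\begin{cases}1/(1+h),&k=2,\\1/\log(2+h),&k=3,\end{cases}\qquad W(m)=\sum_{h=0}^{m-1}w(h),$$
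and write $w(v)=w(h)$ for $v=(x,h)$. The ratio $W(m)/m$ is nonincreasing. Also $W(m)\asymp\log(1+m)$ for $k=2$, and $W(m)\asymp m/\log(1+m)$ for $k=3$.

The letters $L,L'$ always denote *dyadic* numbers $1,2,4,\dots$. Put
$$m_L(x)=\min(1+f(x),L),\qquad\kappa_L(x)=W(m_L(x)).$$
For $I\subset\mathbb Z$, expressions such as $m_L(I)$ denote sums over $I$.

We write $\zeta$ for simple random walk on $\mathbb Z$ started at 0. It satisfies $P(\zeta_t=a)\le C\min\{(1+t)^{-1/2},|a|^{-1}\}$. Until it hits $x$, the height of a walk from $(x,h)$ is distributed as $h+\zeta$ folded at $f(x)$.

### 5.1 The resolvent

Let $z=1/\cosh(1/L)$, and put $G_L(u,v)=\sum_tz^{t+1}p_t(u,v)$ and $r_L(x)=G_L(x,x)$. Solving the resolvent equation along a tooth gives
$$\frac{G_L(x,(y,h))}{G_L(x,y)}=\frac{\cosh((f(y)-h)/L)}{\cosh(f(y)/L)}\in[e^{-h/L},\,2e^{-h/L}].\tag{7}$$
On $\mathbb Z$, the resolvent equation then becomes
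$$(2+\mu_L(y))\,G_L(x,y)-G_L(x,y-1)-G_L(x,y+1)=\mathbf 1_{x=y},$$
where
$$\mu_L(y)=2\big(\cosh\tfrac1L-1\big)+\sinh\tfrac1L\,\tanh\tfrac{f(y)}L\asymp\frac{m_L(y)}{L^2}.$$
Summing this equation gives
$$\sum_y\mu_L(y)G_L(x,y)=1,\qquad G_L(x,y)-G_L(x,y+1)=\sum_{y'>y}\mu_L(y')G_L(x,y')\quad(y\ge x),\tag{8}$$
and symmetrically for $y\le x$.

So $G_L(x,\cdot)$ is 1-Lipschitz on $\mathbb Z$ and decreases away from $x$. Together with (8), this gives
$$r_L(x)\le|I|+1/\mu_L(I)\ \text{ for every interval }I\ni x,\qquad r_L(y)\le r_L(x)+|x-y|,\tag{9}$$
$$G_L(0,a-N)\ge\big(1+N\mu_L((a,a+N])\big)\,G_L(0,a+N)\qquad(a\ge N\ge1).\tag{10}$$

We also need a lower bound:
$$N\mu_L([-4N,4N])\le A\quad\Longrightarrow\quad G_L(0,y)\ge Ne^{-4A}\ \text{ for }|y|\le2N.\tag{11}$$
To see this, iterate the equation to get
$$G_L(0,y)=\frac12\sum_nE\Big[\prod_{i=0}^n\big(1+\tfrac12\mu_L(\zeta_i)\big)^{-1};\ \zeta_n=y\Big].$$
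Keep only the paths that stay in $(-4N,4N)$. Let $g\le2N$ be the Green function of $\zeta$ killed on leaving this interval. Without the product, the retained paths have total weight $g(0,y)\ge N$. Under the normalised weights, the mean number of visits to $x$ is $2g(0,x)g(x,y)/g(0,y)\le8N$. Now (11) follows from $(1+a)^{-1}\ge e^{-a}$ and Jensen's inequality.

### 5.2 Upper bounds

For $x,y\in\mathbb Z$ define
$$\Phi_L(x,y)=\kappa_L(y)\,G_L(x,y)\Big(\frac{r_L(x)+r_L(y)}{L^2}\Big)^{k-1}.$$

**Lemma 7.** *For $t\ge L^2$ we have $p_t(x,(y,h))\le C(r_L(x)+r_L(y))/L^2$. Moreover,*
$$\sum_{L^2\le t<4L^2}\ \sum_hw(h)\,p_t(x,(y,h))^k\le C\Phi_L(x,y).$$

*Proof.* Since $z^{t+1}\ge c$ for $t\le4L^2$,
$$\sum_{t\le4L^2}p_t(u,v)\le CG_L(u,v).\tag{12}$$
By monotonicity, $p_{2n}(x,x)\le Cr_L(x)/L^2$ for $n\ge\lfloor L^2/4\rfloor$. By (1), $p_n(x,y)\le C(r_L(x)+r_L(y))/L^2$ for $n\ge L^2/2$. This covers $h=0$.

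For $h\ge1$, write
$$p_t((y,h),x)=\sum_sP_{(y,h)}(\tau_y=s)\,p_{t-s}(y,x).$$
The terms with $t-s\ge L^2/2$ are controlled by the bound just proved. In the remaining terms, $s>L^2/2$. Here $\tau_y$ is distributed as the exit time of $h+\zeta$ from $(0,2f(y))$, so the ballot theorem gives
$$P_{(y,h)}(\tau_y=s)\le2\max_{a\geq1}\frac asP(\zeta_s=a)\le\frac C{L^2}.$$
By (12), these terms contribute at most $Cr_L(x)/L^2$. This proves the first claim.

For the second, apply the first claim to $k-1$ of the factors and (12) to the remaining one. Then use $\sum_hw(h)G_L(x,(y,h))\le C\kappa_L(y)G_L(x,y)$, which follows from (7). ∎

**Lemma 8.** *Let $u=(x,h)$, and let $\hat p$ be the kernel killed on hitting $x$. Then*
$$\sum_{t,v}w(v)P^t(u,v)^k\ge c,\qquad\sum_{t,v}w(v)\,\hat p_t(u,v)^k\le C.$$

*Proof.* For the lower bound with $h\le1$, use the term $t=0$. Otherwise let $1\le t\le h^2/4$. By Kolmogorov's inequality, with probability at least $3/4$ the walk stays at distance less than $2\sqrt t\le h$ from $u$ up to time $t$. There are at most $5\sqrt t$ such vertices, and each has $w\ge w(h)/2$. By convexity,
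$$\sum_vw(v)P^t(u,v)^k\ge c\,w(h)\,t^{-(k-1)/2}.$$
Summing over $t$ gives the lower bound.

For the upper bound, let $h\ge1$ and label the vertices of the tooth by their heights. We have
$$\hat p_t(h,h')\le C\min\{(1+t)^{-1/2},|h-h'|^{-1}\},\qquad\sum_t\hat p_t(h,h')=\min(h,h').$$
So the heights $h'<h/2$ contribute at most $Ch^{1-k}\sum_{h'<h/2}w(h')h'\le C$. The heights $h'\ge h/2$ contribute at most
$$Cw(h)\sum_t(1+t)^{-(k-2)/2}\,\hat p_{2t}(h,h).$$
For $k=2$ the sum is at most $h$. For $k=3$ it is at most $C\log(2+h)$, because $\hat p_{2t}(h,h)\le C\min\{(1+t)^{-1/2},h/(1+t)\}$. ∎

**Proposition 9.** *If $\sum_L\sum_y\Phi_L(0,y)<\infty$, then $k$ walks collide finitely often almost surely.*

*Proof.* By Lemma 7, the sum of $w$ over all collisions has finite mean. By Lemma 8 and the strong Markov property, the mean contribution of the times $\ge T$ is at least $c\,P(\text{there is a collision at a time}\ge T)$. So this probability tends to 0 as $T\to\infty$. ∎

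### 5.3 A lower bound at one scale

**Proposition 10.** *For every $A\ge1$ there are $c>0$, $L_0$ and a dyadic $K$ with the following property. Let $L\ge L_0$, let $N\ge1$ be an integer, and put $J=(N,2N]$. Suppose that*
$$N\mu_L([-4N,4N])\le A,\qquad N\mu_L(J)\ge1/A.\tag{13}$$
*Then the time interval $[K^2L^2,4K^2L^2)$ contains a closing collision with probability at least $cb/(1+\Theta)$, where*
$$b=\frac{N^k\kappa_L(J)}{L^{2k-2}},\qquad\Theta=\frac1{\kappa_L(J)}\sum_{x,y\in J}\kappa_L(x)\sum_{L'\le KL}\Phi_{L'}(x,y).$$

*Proof.* Constants may depend on $A$. Let $\Lambda=\{(x,h):x\in J,\ h<m_L(x)\}$. Then $|\Lambda|\ge cL^2/N$ and $\sum_{v\in\Lambda}w(v)=\kappa_L(J)$.

By (9), $r_L\le CN$ on $[0,2N]$. By (7) and (11), $G_L(0,v)\ge cN$ on $\Lambda$. Hence $E_vz^{\tau_0}=G_L(v,0)/r_L(0)\ge c$ for $v\in\Lambda$. Put $T=K^2L^2$. Since $z^T\le e^{-K^2/3}$, we can choose $K\ge2$ so that
$$P_v(\tau_0\le T)\ge c\qquad(v\in\Lambda).\tag{14}$$

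Next we bound $p_{2T}(0,0)$ from below. Let $\varphi(\lambda)=z/(1-z\lambda)$, so that $0<\varphi\le2L^2$. We have
$$\int\varphi\,d\nu_0=r_L(0)\le CN,\qquad\int\varphi^2d\nu_0=\sum_vG_L(0,v)^2\deg v\ge cNL^2.$$
For a small constant $\eta>0$, the set $\{\varphi\ge\eta L^2\}$ therefore carries at least half of the second integral. So its $\nu_0$-measure is at least $cN/L^2$. On this set, $1-\lambda\le1/(\eta L^2)$. For $L\ge L_0$ it follows that $p_{2T}(0,0)\ge cN/L^2$.

Now decompose at $\tau_0$, as in [CC], and use (14) and monotonicity. Together with Lemma 7, this gives
$$p_t(0,v)\asymp N/L^2\qquad\text{for }v\in\Lambda,\quad T\le t<2T,\quad t\equiv\mathrm{dist}(0,v)\ (\mathrm{mod}\ 2).$$

Let $Y$ be the sum of $w$ over the collisions in $\Lambda$ during $[T,2T)$. Then $EY\asymp b$. For $u=(x,h)\in\Lambda$,
$$p_s(u,v)=\hat p_s(u,v)+E_u[p_{s-\tau_x}(x,v);\ \tau_x\le s].$$
Jensen's inequality and Lemmas 7 and 8 therefore give
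$$\sum_{s<T}\sum_{v\in\Lambda}w(v)P^s(u,v)^k\le C\Big(1+\sum_{L'\le KL}\sum_{y\in J}\Phi_{L'}(x,y)\Big).$$
By the Markov property, $EY^2\le Cb(1+\Theta)$. Hence $P(Y>0)\ge cb/(1+\Theta)$.

After the first collision counted by $Y$, the first walker visits 0 within $T$ steps with probability at least $c$, by (14). This produces a closing collision in $[T,3T)$. ∎

For fixed $A$, the time intervals in Proposition 10 are disjoint for different $L$. By Theorem 1, there are infinitely many collisions as soon as these lower bounds have a divergent sum.

We shall use the Abel–Dini theorem: if $a_j\ge0$ and $\sum_ja_j=\infty$, then $\sum_ja_j/(1+\sum_{i\le j}a_i)=\infty$.

### 5.4 Monotone profiles

Put $F=1+f$ and $\beta(m)=W(m)/m^{k-1}$. For dyadic $N$ let $a_N=N^{3-k}\beta(F(N))$. By Cauchy condensation, the relevant series in Theorem 5(a) diverges exactly when $\sum_Na_N=\infty$. Note also that
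$$\sum_{N\text{ dyadic}}N^{3-k}\beta(N^2)<\infty.\tag{15}$$

**Convergent case.** Given $L$, let $N=N(L)\le L$ be the least dyadic number with $N^2m_L(N)\ge L^2$, and put $M=L^2/N^2$. Then $m_L(y)\ge M$ for $|y|\ge N$. So $r_L\le CN$ everywhere, by (9).

We have $\kappa_L(y)\le W(M)\big(\mathbf 1_{|y|<N}+m_L(y)/M\big)$. So (8) gives $\sum_y\kappa_L(y)G_L(0,y)\le CW(M)N^2$, and hence
$$\sum_y\Phi_L(0,y)\le CN^{3-k}\beta(M).$$

The values of $L$ with a given $N(L)=N$ correspond to distinct powers $M$ of 4. Those with $N=1$ contribute at most $C$ in total. For $N\ge2$, minimality gives $4M>\min(F(N/2),N\sqrt M)$, so $16M>\min(F(N/2),N^2)$. These values of $L$ therefore contribute at most
$$C\big(a_{N/2}+N^{3-k}\beta(N^2)\big).$$
This is summable in $N$ by (15), so Proposition 9 applies.

**Divergent case.** Choose $C_0$ such that $\beta(m')\le\beta(m)/8$ whenever $m'>C_0m$. Call a dyadic $N$ *good* if $F(4N)\le C_0F(N)$ and $F(N)\le N^2$. Let $a_n^*=\sum_{N\le n}a_N$, and let $a_n^{\rm g}$ be the same sum restricted to good $N$.

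We always have $a_{4N}\le4a_N$, and $a_{4N}\le a_N/2$ when $F(4N)>C_0F(N)$. Using (15) for the terms with $F(N)>N^2$, we get
$$a_n^*-a_1-a_2\le\sum_{N\le n}a_{4N}\le\tfrac12a_n^*+4a_n^{\rm g}+C.$$
Thus $a_n^*\le C(1+a_n^{\rm g})$, and Abel–Dini gives
$$\sum_{N\text{ good}}\frac{a_N}{1+a_N^*}=\infty.\tag{16}$$

For good $N$, put $M=F(N)$, and let $L$ be the least dyadic number with $L\ge N\sqrt M$. Then $M\le L\le2N^2$, and different good $N$ give different $L$. Condition (13) holds with a constant $A$ independent of $N$, and $b\asymp a_N$.

It remains to bound $\Theta$. For $L'\le KL$ put $M'=\min(M,L')$. Since $m_{L'}\ge M'$ on $(N,\infty)$, (9) gives $r_{L'}\le CL'/\sqrt{M'}$ on $J$. Also $\kappa_{L'}\le m_{L'}W(M')/M'$ on $J$. By (8), for $x\in J$,
$$\sum_{y\in J}\Phi_{L'}(x,y)\le C\big(L'/\sqrt{M'}\big)^{3-k}\beta(M').$$
The terms with $L'\le M$ sum to at most $C$. The others sum to at most $Ca_N$ if $k=2$, and to at most $Ca_N\log(2N)$ if $k=3$. For $k=3$ the sequence $a_N$ is nonincreasing, so $a_N\log(2N)\le Ca_N^*$.

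In both cases $\Theta\le C(1+a_N^*)$. Proposition 10, (16) and Theorem 1 complete the proof of (a). ∎

### 5.5 Independent teeth

Put $\bar m_L=\mathbb Em_L(0)$ and $\bar\kappa_L=\mathbb E\kappa_L(0)$, and let
$$N=N_L=\Big\lceil\frac L{\sqrt{\bar m_L}}\Big\rceil,\qquad b_L=\frac{\bar\kappa_LN^{k+1}}{L^{2k-2}}\asymp\frac{L^{3-k}\,\bar\kappa_L}{\bar m_L^{(k+1)/2}}.$$
Both $\bar m_L$ and $\bar\kappa_L$ are nondecreasing, and they at most double when $L$ doubles. So $b_{2L}\le Cb_L$, and the relevant series in Theorem 5(b) diverges exactly when $\sum_Lb_L=\infty$.

Since $W(m)/m$ is nonincreasing,
$$m_L(x)\le L\le N\bar m_L,\qquad\kappa_L(x)\le W(L)\le L\bar\kappa_L/\bar m_L\le N\bar\kappa_L.\tag{17}$$
Call an interval $I$ of $N$ sites *heavy* if $m_L(I)\ge N\bar m_L/2$ and $\kappa_L(I)\ge N\bar\kappa_L/2$. By (17) and the Paley–Zygmund inequality, each of these two events has probability at least $1/8$. Both are increasing in $f$, so by Harris's inequality $I$ is heavy with probability at least $1/64$. A heavy interval satisfies $N\mu_L(I)\ge\delta$, for an absolute constant $\delta>0$.

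We claim that
$$\mathbb E\Big[\sum_y\Phi_L(x,y)\ \Big|\ f(x)\Big]\le Cb_L.\tag{18}$$
By stationarity, take $x=0$. Put $I_n=(nN,(n+1)N]$ for $n\ge0$. Let $\xi$ be the least $n\ge1$ for which $-I_{n-1}$ is heavy. It has a geometric tail, uniformly in $L$. Let $h_n$ be the number of heavy intervals $I_j$ with $j<n$ and $j$ odd. For $y\in I_n$, (9) and (10) give
$$r_L(0)\le CN\xi,\qquad r_L(y)\le CN(\xi+n),\qquad G_L(0,y)\le CN\xi\,(1+\delta)^{-h_n}.$$
The variables $\xi$, $h_n$, $f(y)$ and $f(0)$ are independent. Hence
$$\mathbb E[\Phi_L(0,y)\mid f(0)]\le C\bar\kappa_LN^kL^{2-2k}(1+n)^{k-1}e^{-cn}.$$
The sum over $y>0$ is at most $Cb_L$, and the same holds for $y<0$ by symmetry. The term $y=0$ contributes at most $CW(L)N^kL^{2-2k}$, which is at most $Cb_L$ by (17). This proves (18).

**Convergent case.** If $\sum_Lb_L<\infty$, then by (18) Proposition 9 applies for almost every $f$.

**Divergent case.** Put $b_L^*=\sum_{L'\le L}b_{L'}$. We have $\mathbb E[N\mu_L([-4N,4N])]\le C$. So we can fix $A\ge\max(1,1/\delta)$ such that the first inequality in (13) fails with probability at most $1/256$. This fixes $K$. By (18),
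$$\mathbb E[\kappa_L(J)\,\Theta]\le CN\bar\kappa_Lb_L^*.$$
By Markov's inequality, there is therefore an event $\mathcal G_L$ of probability at least $1/128$ on which $J$ is heavy, (13) holds, and $\Theta\le Cb_L^*$.

On $\mathcal G_L$, for $L\ge L_0$, the lower bound in Proposition 10 is at least $cs_L$, where $s_L=b_L/(1+b_L^*)$. By Abel–Dini, $\sum_Ls_L=\infty$. The ratios
$$\sum_{L\le n}s_L\mathbf 1_{\mathcal G_L}\Big/\sum_{L\le n}s_L$$
lie in $[0,1]$ and have mean at least $1/128$. By the reverse Fatou lemma, $\sum_Ls_L\mathbf 1_{\mathcal G_L}=\infty$ with positive probability.

For such $f$, Theorem 1 gives infinitely many collisions. This property of $f$ is invariant under shifts, so by ergodicity it has probability one. This proves (b). ∎

### 5.6 Longer teeth can create collisions

**Corollary 11.** *There are profiles $f\le g$ such that $\mathrm{Comb}(f)$ has the FCP and $\mathrm{Comb}(g)$ has the ICP.*

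*Proof.* Let $f$ be i.i.d. with $\mathbb P(f(0)\ge n)\asymp n^{-1/3}\log n$ for $n\ge2$. The terms of the first series in Theorem 5(b) are comparable to $1/(n\log^{3/2}n)$. So $\mathrm{Comb}(f)$ has the FCP almost surely.

Let $f'$ be an independent i.i.d. profile, taking the value $u_j$ with probability $q_j=(\log u_j)^{-1/2}$, and the value 0 otherwise. Choose the integers $u_j$ to grow so fast that $\sum_jq_j\le1$ and $\sum_{i>j}q_i\le u_j^{-4}$. Put $g=\max(f,f')$.

For the profile $g$, and for $u_j^2\le n\le u_j^4$, we have $\mathbb EM_n\le Cn^{2/3}\log n$ and $\mathbb E\log(1+M_n)\ge\sqrt{\log u_j}$. Each such range of $n$ contributes at least $c$ to the series. So $\mathrm{Comb}(g)$ has the ICP almost surely. ∎
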